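\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hy}{\mathbb{H}^3}
\newcommand{\Lo}{\mathbb{L}^4}
\newcommand{\SL}{\mathbf{SL}(2,\mathbb{C})}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\zb}{\bar z}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Det}{Det}

\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{eje}[teo]{Example}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\title{\bf A closed one-form and the Cauchy problem\\ for Bryant surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of G\'alvez and Mira that an analytic
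curve with an analytic unit normal field determines a unique surface of mean curvature one in
hyperbolic $3$-space. The proof rests on one matrix-valued $1$-form, computed at one point. It
does not assume the Bryant representation, the existence of isothermal parameters, or elliptic
regularity. We also obtain their formulas for the Gauss map and the Hopf differential, and
their construction of the surface from the Liouville equation.
\end{abstract}

\section{Introduction}

Surfaces of constant mean curvature one in hyperbolic space $\Hy$, known as \emph{Bryant
surfaces}, can be described by holomorphic data \cite{Bry}, as minimal surfaces in $\R^3$ can.
Bj\"orling's classical question on minimal surfaces has the following counterpart for them,
which we call the \emph{Cauchy problem}.

\begin{quote}
On an open interval $I$ we are given an analytic curve $\beta$ in $\Hy$ with $\beta'\neq 0$,
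and an analytic field of unit vectors $V(s)\in T_{\beta(s)}\Hy$ orthogonal to $\beta'(s)$.
Determine the Bryant surfaces through $\beta$ whose unit normal restricts to $V$.
\end{quote}

G\'alvez and Mira \cite[Theorem 7]{GaMi} proved that there is exactly one solution. They
expressed its hyperbolic Gauss map and Hopf differential in terms of the \emph{Bj\"orling
data} $\beta,V$, and built the surface from the solution of a Cauchy problem for the Liouville
equation. Their argument solves that equation first. It then uses two facts from \cite{Bry}:
mean curvature one is equivalent to the Gauss map being meromorphic, and $-K\,ds^2$ has
curvature one. Further computations in coordinates show that the surface contains $\beta$.

The most direct treatment that we know of is due to Yang \cite{Yan}. There one writes the
surface as $\Phi\Phi^*$ by Bryant's representation theorem, determines $\Phi'\Phi^{-1}$ along
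the curve, and integrates the resulting linear system.\footnote{We did not have the text of
\cite{Yan} at hand. This account of its method is from memory and from the version for the
light cone in \cite{CKLLY}.} Both approaches take their main input from Bryant's theory. For
uniqueness, both also need a conformal parameter on an arbitrary solution that restricts to $s$
on the curve. The usual way to get one is through isothermal parameters and the analyticity of
surfaces of constant mean curvature.

Our aim is to prove the whole theorem without these inputs. For a surface $\psi$ with unit
normal $\eta$, both seen as Hermitian matrices, we consider
$$\alpha=\tfrac12\,d\psi\;\mathrm{adj}(\psi+\eta).$$
This form is defined without coordinates, it is always complex linear, and it is closed exactly
when the mean curvature is one. Its primitives therefore supply the conformal parameter. Along
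the curve it is a product of the data, and this gives the linear system. The normal of the
solution is checked by cancelling the invertible matrix $\beta'$. The Liouville equation comes
last, as the statement that a determinant equals one.

The form itself is not new, and the linear system is that of \cite{Yan}. On a Bryant surface
$\alpha$ equals $\psi_z\psi^{-1}dz=d\Phi\,\Phi^{-1}$. This is the form behind the right Gauss
map of \cite{KTUY} and the flux of \cite{RUY}, which Daniel \cite{Dan} identified with the flux
of Killing fields. Characterizing surfaces by closed forms of this kind is standard in Lie
sphere geometry \cite{BHR,Pem}, and a computation in principal directions like ours appears in
\cite[Section 2]{BHS}. Getting isothermal parameters from closed forms is a classical device
for minimal graphs \cite{Oss}. Our contribution is to show that, if one starts from the product
formula above, every step of the Cauchy problem takes a few lines.

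The paper is arranged as follows. Section 2 contains the computation of $\alpha$. In Section 3
we prove uniqueness, among surfaces of class $C^2$, and existence, and we find the Gauss map
and the Hopf differential. In Section 4 we deduce the description by the Liouville equation,
including the explicit solution of that equation. Theorems \ref{main} and \ref{liou} together
contain all the assertions of \cite[Theorem 7]{GaMi}.

\section{A closed one-form}

We first fix the model, with the conventions of \cite{GaMi}. Minkowski space $\Lo$ is the space
of Hermitian matrices
$$x=\begin{pmatrix} x_0+x_3 & x_1+ix_2\\ x_1-ix_2 & x_0-x_3\end{pmatrix},
\qquad \la x,x\ra=-\det x,$$
and $\la\,,\ra$ is extended complex bilinearly to all $2\times2$ matrices. Hyperbolic space is
$\Hy=\{PP^*:P\in\SL\}$. The cross product of $u,v\in T_x\Hy$ is given by
$\la u\wedge v,\cdot\,\ra=\Det(x,u,v,\cdot\,)$, where $\Det$ is the determinant of $\R^4$. The
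maps $x\mapsto PxP^*$, $P\in\SL$, are the orientation preserving isometries of $\Hy$, and they
act transitively on its positive orthonormal frames.

We write $\widetilde x$ for the adjugate of a $2\times 2$ matrix $x$, that is,
$\widetilde x=(\tr x)\,\mathrm{Id}-x$. Taking adjugates is linear and reverses products. Hence
the isometry given by $P$ changes $x\widetilde y$ into $Px\widetilde yP^{-1}$.

Let $\psi:\Sigma\to\Hy$ be an immersion of class $C^2$ with unit normal $\eta$, and put
$N=\psi+\eta$. The shape operator $S$, the mean curvature $H$ and the rotation $J$ of the
tangent planes are defined by
$$d\eta=-d\psi\circ S,\qquad H=\tfrac12\tr S,\qquad d\psi\circ J=\eta\wedge d\psi .$$
A chart $z=s+it$ is \emph{conformal} if $dz\circ J=i\,dz$, or equivalently
$\psi_t=\eta\wedge\psi_s$. In such a chart the \emph{Hopf differential} is $Q=q\,dz^2$, with
$q=\la\psi_{zz},\eta\ra$. The matrix $N$ is positive semidefinite of rank one. Its image is a
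line in $\C^2$, whose slope
$$G=\frac{N_1-iN_2}{N_0+N_3}\in\C\cup\{\infty\}$$
is the \emph{hyperbolic Gauss map}.

\begin{lem}\label{form}
The $1$-form $\alpha=\frac12\,d\psi\,\widetilde N$ has the following properties.
\begin{enumerate}
\item[(a)] $\alpha\circ J=i\alpha$.
\item[(b)] $d\psi=\alpha\psi+\psi\alpha^*$.
\item[(c)] For $X\neq0$, the matrix $\alpha(X)$ is nilpotent and has the same image as $N$.
\item[(d)] $\alpha$ is closed if and only if $H\equiv1$.
\end{enumerate}
\end{lem}

\begin{proof}
An isometry changes $\alpha$ into $P\alpha P^{-1}$, so it does not affect these statements. Fix
a point, and unit principal directions $e_1$, $e_2=Je_1$ there, with principal curvatures
$k_1,k_2$. After an isometry we have at this point
$$\psi=\mathrm{Id},\quad \eta=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
d\psi(e_1)=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
d\psi(e_2)=\begin{pmatrix}0&i\\-i&0\end{pmatrix}.$$
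Thus $N=\diag(2,0)$ and $\widetilde N=\diag(0,2)$. For $X=\xi_1e_1+\xi_2e_2$ and
$\xi=\xi_1+i\xi_2$ we get
$$d\psi(X)=\begin{pmatrix}0&\xi\\ \bar\xi&0\end{pmatrix},\qquad
\alpha(X)=\begin{pmatrix}0&\xi\\0&0\end{pmatrix},$$
which shows (a), (b) and (c). Next, $dN(e_j)=(1-k_j)\,d\psi(e_j)$ has trace zero, so
$d\widetilde N(e_j)=(k_j-1)\,d\psi(e_j)$. Therefore
$$d\alpha(e_1,e_2)=\tfrac12\big(d\psi(e_2)\,d\widetilde N(e_1)
-d\psi(e_1)\,d\widetilde N(e_2)\big)=(H-1)\diag(i,-i),$$
and (d) follows.
\end{proof}

In a conformal chart, (a) says that $\alpha=\alpha(\partial_s)\,dz$. Then (b) and (d) take the
following form.

\begin{cor}\label{chart}
In a conformal chart, $\alpha=M\,dz$ with $M=\frac12\psi_s\widetilde N=\psi_z\psi^{-1}$, and
$H\equiv1$ if and only if $M$ is holomorphic.
\end{cor}

\section{The Cauchy problem for Bryant surfaces}

Let $\beta,V$ be Bj\"orling data, and set
\begin{equation}\label{A}
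\nu=\beta+V,\qquad A=\tfrac12\,\beta'\,\widetilde\nu .
\end{equation}
The proof of (b) and (c) above involves only a point of $\Hy$, a unit vector at that point, and
a nonzero vector orthogonal to it. So it applies to $\beta,V,\beta'$, and shows that
\begin{equation}\label{curve}
A\neq0,\qquad \tr A=\det A=0,\qquad \beta'=A\beta+\beta A^*\qquad\text{on } I.
\end{equation}
Let $D\subset\C$ be a union of small discs, one centred at each point of $I$, on which
$\beta,V$ extend holomorphically and the extension of $A$ has no zeros. Then $D$ is simply
connected, and $\tr A=\det A=0$ on $D$.

A \emph{solution} of the Cauchy problem is a $C^2$ immersion $\chi:\Sigma\to\Hy$ with
$H\equiv1$, together with a continuous curve $\gamma:I\to\Sigma$ such that
$\chi\circ\gamma=\beta$ and the unit normal along $\gamma$ is $V$. Since $\chi$ is an immersion,
$\gamma$ is then of class $C^2$.

\begin{teo}\label{main}
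Fix $s_0\in I$, and let $\Phi:D\to\SL$ be a holomorphic solution of
\begin{equation}\label{ode}
\Phi'=A\Phi,\qquad \Phi(s_0)\Phi(s_0)^*=\beta(s_0).
\end{equation}
Then $\psi=\Phi\Phi^*:D\to\Hy$ is a conformal immersion with $H\equiv 1$, and $\psi=\beta$,
$\eta=V$ on $I$. It is the only solution of the Cauchy problem: for any solution
$(\chi,\gamma)$, the curve $\gamma$ extends to a local diffeomorphism $\tau$ from a
neighbourhood of $I$ in $D$ into $\Sigma$ such that $\chi\circ\tau=\psi$.

The hyperbolic Gauss map and the Hopf differential of $\psi$ are
\begin{equation}\label{GQ}
G(z)=\frac{\nu_1(z)-i\nu_2(z)}{\nu_0(z)+\nu_3(z)},\qquad
Q=-\frac12\big\la \nu'(z),\,\beta'(z)-iV(z)\wedge\beta'(z)\big\ra\,dz^2,
\end{equation}
where $G\equiv\infty$ if $\nu_0+\nu_3\equiv0$.
\end{teo}

\begin{proof}
The linear system \eqref{ode} has a solution on the simply connected domain $D$, with values in
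$\SL$ because $\tr A=0$. The map $\psi=\Phi\Phi^*$ satisfies
\begin{equation}\label{lin}
d\psi=A\psi\,dz+\psi A^*\,d\zb .
\end{equation}
Along any path this is a linear ordinary differential equation, so a solution is determined by
its value at one point. By \eqref{curve}, $\beta$ solves it along $I$. Hence $\psi=\beta$ on
$I$.

\emph{Uniqueness.} Let $(\chi,\gamma)$ be a solution. Its form $\alpha$ is closed, and
$\alpha(\gamma'(s))=A(s)$ by \eqref{A}. Given $s_1\in I$, choose an entry with
$A_{jk}(s_1)\neq0$. Take local primitives $w$ of $\alpha_{jk}$ and $f$ of $A_{jk}\,dz$,
vanishing at $\gamma(s_1)$ and $s_1$ respectively. Then $w(\gamma(s))=f(s)$. Near $\gamma(s_1)$
we have $dw\neq0$ and $dw\circ J=i\,dw$, so $w$ is a conformal chart. As $f'(s_1)\neq0$, the
function $z=f^{-1}\circ w$ is a conformal chart too, and $z(\gamma(s))=s$.

In this chart $\alpha=M\,dz$, where $M$ is holomorphic and equals $A$ on the real axis. So
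$M=A$, and $\chi$ satisfies \eqref{lin} by Lemma \ref{form}(b). It agrees with $\psi$ at $s_1$,
and therefore on a disc centred at $s_1$.

On this disc the inverse $\tau$ of the chart extends $\gamma$ and satisfies
$\chi\circ\tau=\psi$. If two such discs meet, the two maps $\tau$ agree at the real points of
the intersection. They then agree on all of it, because it is connected and $\chi$ is locally
injective. So they define $\tau$ on a neighbourhood of $I$.

\emph{Existence.} The matrix $\psi_z=A\psi$ is nonzero, and
$\la\psi_z,\psi_z\ra=-\det(A\psi)=0$. Thus $\psi_s$ and $\psi_t$ are orthogonal and have the
same nonzero length. So $\psi$ is an immersion, and we choose its unit normal with
$\psi_t=\eta\wedge\psi_s$. Corollary \ref{chart} gives
$$\tfrac12\,\psi_s\widetilde N=\psi_z\psi^{-1}=A,$$
and hence $H\equiv1$. On $I$ this identity reads $\beta'\widetilde N=\beta'\widetilde\nu$.
Since $\det\beta'=-\la\beta',\beta'\ra\neq0$, we get $N=\nu$, that is, $\eta=V$.

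\emph{The formulas \eqref{GQ}.} It suffices to show that $G$ and $q$ are holomorphic and have
the stated values on $I$. By Lemma \ref{form}(c), $G$ is the slope of any nonzero column of
$A$. So it is a holomorphic map into $\C\cup\{\infty\}$, and its values on $I$ come from
$N=\nu$.

The vector $\psi_{zz}=\Phi''\Phi^*$ is orthogonal to $\psi$ and to $\psi_z$, so it equals
$q\eta$ plus a multiple of $\psi_z$. Hence $q^2=\la\psi_{zz},\psi_{zz}\ra=-\det\Phi''$ is
holomorphic, and so is the continuous function $q$. Finally, $dN=d\psi\circ(\mathrm{Id}-S)$.
The operator $\mathrm{Id}-S$ is symmetric with trace zero, so it anticommutes with $J$. This
gives $N_t=-\eta\wedge N_s$, and therefore
\begin{equation}\label{Nz}
2\psi_z=\beta'-iV\wedge\beta',\qquad 2N_z=\nu'+iV\wedge\nu'\qquad\text{on } I.
\end{equation}
As $V\wedge{}$ rotates the tangent plane by a right angle, we obtain on $I$
$$q=-\la\psi_z,\eta_z\ra=-\la\psi_z,N_z\ra
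=-\tfrac12\la\nu',\beta'-iV\wedge\beta'\ra ,$$
as required.
\end{proof}

\begin{remark}
The chart $w$ exists around every point of every $C^2$ Bryant surface. In it the surface solves
an equation \eqref{lin} with a holomorphic nilpotent coefficient, so it has the form
$\Phi\Phi^*$. The local Bryant representation and the analyticity of Bryant surfaces thus
follow from the proof. In particular, every connected solution of the Cauchy problem is an
analytic continuation of $\psi$, which is the global form of uniqueness in \cite{GaMi}.
\end{remark}

\begin{eje}
For the geodesic $\beta(s)=\diag(e^s,e^{-s})$ and $V=(0,1,0,0)$ we find
$$A=\frac12\begin{pmatrix}1&-e^{z}\\ e^{-z}&-1\end{pmatrix},\qquad
\Phi=\begin{pmatrix}e^{z/2}&0\\0&e^{-z/2}\end{pmatrix}
\begin{pmatrix}\cos\frac z2&-\sin\frac z2\\[2pt] \sin\frac z2&\cos\frac z2\end{pmatrix}.$$
So $G=e^{-z}$, $Q=-\frac12dz^2$, and
$$\psi=(\cosh s\cosh t,\ \sin t\sinh t,\ -\cos t\sinh t,\ \sinh s\cosh t).$$
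This is the translation invariant surface of \cite[Section 4]{GaMi} that contains its axis.
\end{eje}

\section{The Liouville equation recovered}

We now turn to the description of $\psi$ by the Liouville equation. The surface itself will
provide a solution of that equation, so we only need to identify a solution from its initial
values. The next lemma does this. Its formula is that of \cite[Theorem 1]{GaMi} for curvature
one, and its proof is the classical reduction to a linear equation of second order. We write
$\{T,s\}=(T''/T')'-\frac12(T''/T')^2$.

\begin{lem}\label{TR}
Let $\phi$ be a smooth positive solution of $(\log\phi)_{z\zb}=-\phi/2$ on a connected open set
$U\subset\C$, with $\phi=a$ and $\phi_z=b$ on a real interval in $U$. Then $a,b$ determine
$\phi$ on $U$. Near that interval, and apart from isolated points,
\begin{equation}\label{phi}
\phi=\frac{4\,T'\,\overline{R'}}{(1+T\overline R)^2},
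\end{equation}
where $T,R$ are the meromorphic extensions of any functions on the interval with
\begin{equation}\label{TReq}
\{T,s\}=\Big(\frac ba\Big)'-\frac12\Big(\frac ba\Big)^2+\frac a2,\qquad
\overline R=\frac{T''-(b/a)T'}{2T'^2-T\big(T''-(b/a)T'\big)} .
\end{equation}
\end{lem}

\begin{proof}
For $u=2/\sqrt\phi$ the equation reads $uu_{z\zb}-u_zu_{\zb}=1$. Its $z$-derivative is
$uu_{zz\zb}-u_{zz}u_{\zb}=0$, so
$$\Upsilon=-2u_{zz}/u=(\log\phi)_{zz}-\tfrac12\big((\log\phi)_z\big)^2$$
is holomorphic. Since $\partial_z=\partial_s-\partial_{\zb}$, on the interval $\Upsilon$ is the
right side of the first equation in \eqref{TReq}.

On any disc in $U$, let $y_1,y_2$ be holomorphic solutions of $y''=-\frac12\Upsilon y$ with
$y_1y_2'-y_2y_1'=1$, and put
$$h_1=uy_2'-u_zy_2,\qquad h_2=u_zy_1-uy_1',\qquad\text{so that}\qquad u=y_1h_1+y_2h_2 .$$
Then $(h_1)_z=(h_2)_z=0$, so $h_1,h_2$ are antiholomorphic and $u$ is real analytic. On a disc
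centred on the interval, $\Upsilon$ is determined by $a,b$, and so are $h_1,h_2$ once $y_1,y_2$
are chosen. Hence $a,b$ determine $\phi$ on that disc, and by analyticity on $U$.

Given $T$, differentiation shows that we may take $y_1=(T')^{-1/2}$ and $y_2=Ty_1$. Substituting
$u=y_1h_1+y_2h_2$ in $uu_{z\zb}-u_zu_{\zb}=1$ gives $h_1(h_2)_{\zb}-h_2(h_1)_{\zb}=1$. So
$R=\overline{h_2/h_1}$ is meromorphic, and
$$T'=y_1^{-2},\qquad \overline{R'}=h_1^{-2},\qquad u=y_1h_1(1+T\overline R).$$
This proves \eqref{phi}. On the interval, $h_2=\frac12uy_1(T''/T'-b/a)$ and
$h_1=uy_1T'-Th_2$, which gives the second equation in \eqref{TReq}.
\end{proof}

Let $\psi$ be the surface of Theorem \ref{main}. Suppose first that $G$ is constant. Then $dN$
is a multiple of $N$, and it vanishes because $\la dN,\psi\ra=0$ and $\la N,\psi\ra=-1$. So
$\nu$ is constant and $\psi$ lies in the horosphere $\la x,\nu\ra=-1$. The construction in
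\cite{GaMi} divides by $G'$ and does not apply to this case.

We assume from now on that $G$ is not constant. Let $D_0$ be $D$ without the poles of $G$ and
the zeros of $G'$, which form a discrete set. Solutions of the problem below are understood to
be continuous on a connected neighbourhood of $I$ in $D$. Away from the poles of $G$ they are
to be smooth and positive and to satisfy the equations.

\begin{teo}\label{liou}
The function $\rho=N_0+N_3$ is the only solution of
\begin{equation}\label{cauchy}
\left\{\begin{aligned}
4(\log\rho)_{z\zb}&=-\rho^2|G'|^2,\\
\rho(s,0)&=\nu_0+\nu_3,\\
\rho_z(s,0)&=\tfrac12\big\{\nu_0'+\nu_3'+i\big[(V\wedge\nu')_0+(V\wedge\nu')_3\big]\big\}.
\end{aligned}\right.
\end{equation}
It equals $\sqrt\phi/|G'|$, where $\phi$ is given by Lemma \ref{TR} for the data
\begin{equation}\label{ab}
a=\rho^2|G'|^2,\qquad b=2\rho\rho_z|G'|^2+\rho^2G''\overline{G'}\qquad\text{on } I\cap D_0,
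\end{equation}
with $\rho,\rho_z$ taken from \eqref{cauchy}. On $D_0$ we have $\psi=F\Omega F^*$, where
\begin{equation}\label{Omega}
F=\begin{pmatrix}1&0\\G&1\end{pmatrix},\qquad
\Omega=\begin{pmatrix}
\rho+\dfrac{2\rho_{z\zb}}{\rho^2|G'|^2}&\dfrac{2\rho_z}{\rho^2G'}\\[12pt]
\dfrac{2\rho_{\zb}}{\rho^2\overline{G'}}&\dfrac2\rho\end{pmatrix}.
\end{equation}
In particular, $F\Omega F^*$ extends to an immersion of all of $D$.
\end{teo}

\begin{proof}
Away from the poles of $G$ we \emph{define}
$$\Omega=F^{-1}\psi\,(F^*)^{-1}=\begin{pmatrix}m&p\\ \bar p&r\end{pmatrix},
\qquad\text{so that}\qquad mr-|p|^2=1 .$$
There $N=F\diag(\rho,0)F^*$ with $\rho>0$. Hence $-1=\la N,\psi\ra=-\rho r/2$, that is,
$r=2/\rho$. Since $F^*$ is antiholomorphic,
$$\Omega_z=F^{-1}A\psi\,(F^*)^{-1}-\begin{pmatrix}0&0\\G'&0\end{pmatrix}\Omega .$$
The second row $(-G,1)$ of $F^{-1}$ annihilates $A$, by Lemma \ref{form}(c). So the second row
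of this equation says that $(\bar p)_z=-G'm$ and $r_z=-G'p$. It follows that
$r_{z\zb}=|G'|^2m$, and then
$$r^2(\log r)_{z\zb}=rr_{z\zb}-|r_z|^2=|G'|^2\det\Omega=|G'|^2 .$$
With $r=2/\rho$, this is the differential equation in \eqref{cauchy}. On $D_0$ the same
relations give
$$\frac{2\rho_z}{\rho^2G'}=-\frac{r_z}{G'}=p,\qquad
\frac{2\rho_{z\zb}}{\rho^2|G'|^2}=\frac{2|p|^2}{r}-m=m-\rho ,$$
which is \eqref{Omega}. The initial conditions are the upper left entries of $N=\nu$ and of the
second equation in \eqref{Nz}.

Finally, if $\hat\rho$ is any solution of \eqref{cauchy}, then $\phi=\hat\rho^{\,2}|G'|^2$
satisfies $(\log\phi)_{z\zb}=-\phi/2$ with the data \eqref{ab}. The part of its domain that lies
in $D_0$ is connected, so Lemma \ref{TR} determines $\phi$ there and gives its formula. By
continuity, $\hat\rho=\rho$ on the whole domain of $\hat\rho$.
\end{proof}

\begin{remark}
The statement in \cite{GaMi} has $\nu\wedge\nu'$ where \eqref{cauchy} has $V\wedge\nu'$. These
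agree, because $\Det(\beta,\nu,\nu',\cdot\,)=\Det(\beta,V,\nu',\cdot\,)$. In that paper
$\det\Omega=1$ is deduced from the Liouville equation, and we have reversed the implication.
The function $r$ is proportional to the radius of the tangent horospheres in the
Bianchi--Cal\`o construction \cite{LiRo,BHS}. A different account of the link between Bryant
surfaces and the Liouville equation, by Darboux integrability, is given in \cite{FeIv}.
\end{remark}

We close with a comment on what has been used. Besides $2\times2$ matrix algebra, the proofs
need the Poincar\'e lemma, the inverse function theorem, linear ordinary differential equations
and elementary facts on holomorphic functions. No result on Bryant surfaces is quoted, and the
Gauss and Codazzi equations do not appear. Moreover, \eqref{A} involves no division. For this
reason the existence and uniqueness proofs treat umbilics, poles of $G$ and horospheres in the
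same way as all other cases.

\end{document}
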